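\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Note}{Note}

\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{A Short Proof of Symplectic Duality for $T^*Gr(k,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Dinkins' identity between the vertex functions of $T^*Gr(k,n)$ and of its symplectic dual. At a sequence of values of its equivariant parameter, the dual vertex function is a single Macdonald polynomial of rectangular shape, so it satisfies Macdonald's first $q$-difference equation. One residue calculation gives the same equation for $T^*Gr(k,n)$, and the identity follows by comparing constant terms.
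\end{abstract}

\section{Introduction}
\subsection{}
The vertex function of a Nakajima quiver variety is a power series in the K\"ahler parameters which counts quasimaps from $\mathbb{P}^1$, see \cite{Ok}. Its coefficients are rational in the equivariant parameters. Symplectic duality, or 3d mirror symmetry, predicts relations between the vertex functions of dual varieties in which the two kinds of parameters trade places, see \cite{AO}. For $X=T^*Gr(k,n)$ with $2k\le n$, Dinkins proved in \cite{D} Theorem 1 that the normalized vertex functions of $X$ and its dual $X^!$ agree at a distinguished pair of fixed points. Our purpose is to give a simpler proof of this theorem.

The proof in \cite{D} writes the vertex function of $X^!$ as a descendant insertion for a third variety $X_\lambda$, and realizes the insertion by an infinite family of $q$-difference operators. It relies on the product formula for the vertex function of $X_\lambda$ from \cite{DS1}, on its expansion in vertex functions of a flag variety from \cite{DS2}, on the $t\leftrightarrow q/t$ symmetry of the Noumi--Shiraishi series, and on the spectrum of Noumi's operators of row type, see \cite{NS}. Botta and Dinkins \cite{BD} have since proved a much more general duality, for all fixed points of finite type $A$ bow varieties. Their argument uses elliptic stable envelopes and resolutions of branes to reduce to the full flag variety, which was treated in \cite{D2}.

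None of these results is used here. Our starting point is that, when the K\"ahler parameter $z$ of $X$ equals $q^{-N}$, the whole vertex function of $X^!$ is, term by term, the tableau sum for one Macdonald polynomial:
$$
\kappa\big(\V^!_{p^!}\big)\Big|_{z=q^{-N}}=\frac{P_{(N^{n-k})}(a_1,\ldots,a_n;q,q/\hbar)}{(a_1\cdots a_{n-k})^N}.
$$
Here $\kappa$ is the identification of parameters. As $N$ is arbitrary, $\kappa(\V^!_{p^!})$ satisfies Macdonald's first difference equation for generic $z$. The residue theorem for one rational function shows that the vertex function of $X$, multiplied by an explicit product, satisfies it too. A power series solution is determined by its constant term, so the theorem follows. The product formula for $X_\lambda$ comes out as the case $z=0$.

Apart from the explicit series which enter the statement, we use the $q$-binomial theorem and two facts from Macdonald's book \cite{Mac}: the eigenvalue equation and the tableau formula for $P_\mu$. Both facts also underlie the proof in \cite{D}, through \cite{NS}.

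Several of the ideas have earlier sources. Proving mirror symmetry from Macdonald equations and uniqueness of their solutions is the strategy of \cite{D2}, and it also appears in \cite{BD}. The equation for $X$ is a special case of a theorem of Koroteev and Zeitlin \cite{KZ}, and we derive it by the kernel function method of \cite{Mac} and \cite{MN}. The uniqueness lemma and the continuation from Macdonald polynomials to series follow \cite{NS}. Truncation of vertex functions to Macdonald polynomials was observed for flag varieties in \cite{Kor}, and the displayed formula is what one would expect from combining this with the comparison theorems of \cite{D3} and \cite{BD}. Our contribution is to check that formula directly and to show that it reduces the theorem to a single difference equation.

Section 2 records the vertex functions, and Section 3 states the theorem. The entire proof is in Section 4.

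\section{The quiver varieties and their vertex functions}

\subsection{The varieties $X$, $X^!$ and $X_\lambda$}
Fix positive integers $k,n$ with $2k\le n$, and put $m=n-k$. Let $X=T^*Gr(k,n)$. It has equivariant parameters $\ba=(a_1,\ldots,a_n)$ and $\hbar$, and a K\"ahler parameter $z$. Let $p$ be the fixed point labeled by the subset $J=\{m+1,\ldots,n\}$.

For $0\le r\le n$, let
$$
I_r=\{i\in\Z:\ \max(r-k,0)<i\le\min(r,m)\}.
$$
The sets $I_0$ and $I_n$ are empty, and $I_1,\ldots,I_{n-1}$ have sizes $1,2,\ldots,k,\ldots,k,\ldots,2,1$. The dual $X^!$ is the $A_{n-1}$ quiver variety with these dimensions and with one framing at each of the vertices $k$ and $m$. Its K\"ahler parameters are $\bz=(z_1,\ldots,z_{n-1})$. Its equivariant parameters are the ratio $u$ of the two framing weights and the weight $\hbar^!$ of the symplectic form, which we call $t$. The fixed point $p^!$ corresponding to $p$ is labeled by the rectangle $\lambda=(k^m)$. Removing the framing attached to $m$ gives the zero-dimensional variety $X_\lambda$.

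We need nothing about these varieties beyond the localization formulas for their vertex functions, which we recall from \cite{D} Sections 4.3--4.5.

\subsection{Notation}
Let $\varphi(x)=\prod_{i\ge0}(1-q^ix)$. For $d\in\Z$, define rational functions of $x$ by
$$
(x)_d=\frac{\varphi(x)}{\varphi(q^dx)},\qquad \{x\}_d=\frac{(tx)_d}{(qx)_d}.
$$
Directly from the definition,
\begin{equation}\label{rules}
\{x\}_{d+e}=\{x\}_d\,\{q^dx\}_e,\qquad \{x\}_{-d}=(q/t)^d\,\{t^{-1}x^{-1}\}_d .
\end{equation}
In particular, $\{x\}_d$ has no pole at an integer power of $t$. Ratios of infinite products are expanded by the $q$-binomial theorem
\begin{equation}\label{binomial}
\frac{\varphi(bx)}{\varphi(x)}=\sum_{d\ge0}\frac{(b)_d}{(q)_d}\,x^d .
\end{equation}

\subsection{Vertex function of $X$}
With $|\bd|=\sum_{j\in J}d_j$, we have
\begin{equation}\label{VX}
\V_p(\ba,z)=\sum_{\bd\in\Z_{\ge0}^J}z^{|\bd|}\prod_{i=1}^n\prod_{j\in J}\frac{(\hbar a_j/a_i)_{d_j}}{(qa_j/a_i)_{d_j}}\prod_{i,j\in J}\frac{(qa_j/a_i)_{d_j-d_i}}{(\hbar a_j/a_i)_{d_j-d_i}} .
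\end{equation}

\subsection{Vertex functions of $X^!$ and $X_\lambda$}
Let $\mathcal{C}$ be the cone of arrays $\bd=(d_{r,i})$ of nonnegative integers, indexed by $1\le r\le n-1$ and $i\in I_r$, which satisfy each of the inequalities
\begin{equation}\label{cone}
d_{r+1,i}\le d_{r,i},\qquad d_{r,i}\le d_{r+1,i+1}
\end{equation}
whenever both of its sides are defined. Put $|\bd_r|=\sum_{i\in I_r}d_{r,i}$ and
\begin{equation}\label{B}
B(\bd)=\prod_{r=1}^{n-1}\frac{\prod_{i\in I_r}\prod_{j\in I_{r+1}}\{t^{j-i-1}\}_{d_{r+1,j}-d_{r,i}}}{\prod_{i,j\in I_r}\{t^{j-i}\}_{d_{r,j}-d_{r,i}}} .
\end{equation}
Then
\begin{equation}\label{Vdual}
\V^!_{p^!}(u,\bz)=\sum_{\bd\in\mathcal{C}}B(\bd)\prod_{i\in I_k}\{t^{i-1}\}_{d_{k,i}}\prod_{i\in I_m}\{ut^{k+i-m-1}\}_{d_{m,i}}\prod_{r=1}^{n-1}z_r^{|\bd_r|}.
\end{equation}
The vertex function of $X_\lambda$ is the same sum without the factors containing $u$, so
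$$
\V_\lambda(\bz)=\V^!_{p^!}(0,\bz).
$$

\begin{Note}
Our $d_{r,i}$ is the degree called $d_{r,\,i-\max(r-k,0)}$ in \cite{D}. This shift merges the two products over edges written there into the numerator of (\ref{B}). In the corresponding displays of \cite{D}, the parameter $t=\hbar^!$ is printed as $\hbar$, and the sum runs over all nonnegative arrays with the terms outside the cone read as zero.

Those terms do have more vanishing factors in the numerator of (\ref{B}) than in the denominator. The numerator has one for each failure of (\ref{cone}), and the denominator has one for each descent $d_{r,i}>d_{r,i+1}$. Each descent forces its own failure, in $d_{r,i}\le d_{r+1,i+1}\le d_{r,i+1}$. A descent with minimal $r$ forces a further one, in $d_{r,i}\le d_{r-1,i}\le d_{r,i+1}$.
\end{Note}

\section{The duality between $X$ and $X^!$}

\subsection{Identification of parameters}
Let $\xi_r=a_{r+1}/a_r$ and $\bxi=(\xi_1,\ldots,\xi_{n-1})$. The substitution $\kappa$ fixes $q$ and sends
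$$
t\mapsto\frac q\hbar,\qquad u\mapsto z\Big(\frac\hbar q\Big)^k,\qquad z_r\mapsto\hbar^{\epsilon_r}\xi_r,\qquad\text{where}\quad
\epsilon_r=\begin{cases}-1&r<k\\ 0&k\le r<m\\ 1&r\ge m.\end{cases}
$$
From now on $t$ stands for $q/\hbar$. All comparisons take place in the ring
$$
R=\Q(q,\hbar)[[z,\xi_1,\ldots,\xi_{n-1}]].
$$

The variable $z$ enters $\kappa(\V^!_{p^!})$ only through the factors $\{zt^{i-m-1}\}_{d_{m,i}}$, where $i\le m$. Thus the coefficient of each monomial in $\bxi$ is a rational function of $z$, regular at $z=0$ and at every integer power of $q$. Expanding at $z=0$ places $\kappa(\V^!_{p^!})$ in $R$.

For every $d\in\Z$ we have
\begin{equation}\label{limits}
\frac{(\hbar x)_d}{(qx)_d}\bigg|_{x=0}=1,\qquad \frac{(\hbar x)_d}{(qx)_d}\bigg|_{x=\infty}=t^{-d}.
\end{equation}
For $i\ne j$, either $a_j/a_i$ or its inverse is a monomial in $\bxi$. So the coefficient of each power of $z$ in (\ref{VX}) is a rational function of $\bxi$ regular at $\bxi=0$, and Taylor expansion places $\V_p$ in $R$ as well.

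\subsection{Main theorem}
The normalized vertex functions are
$$
\widetilde{\V}_p(\ba,z)=\prod_{i=1}^k\frac{\varphi((\hbar/q)^{i-1}z)}{\varphi(\hbar(\hbar/q)^{i-1}z)}\,\V_p(\ba,z),\qquad
\widetilde{\V}^!_{p^!}(u,\bz)=\frac{\V^!_{p^!}(u,\bz)}{\V_\lambda(\bz)}.
$$

\begin{Theorem}[\cite{D} Theorem 1]\label{main}
The coefficient of each power of $z$ in $\kappa(\widetilde{\V}^!_{p^!})$ is the Taylor series of a rational function of $\bxi$ which is regular at $\bxi=0$. When these coefficients are read as rational functions, the identity
$$
\widetilde{\V}_p(\ba,z)=\kappa\Big(\widetilde{\V}^!_{p^!}(u,\bz)\Big)
$$
holds in $\mathbb{C}(q,\hbar,\ba)[[z]]$.
\end{Theorem}

The proof is completed in Section \ref{final}.

\section{One difference equation for both vertex functions}

\subsection{Macdonald polynomials}
Let $T_y$ be the operator which replaces the variable $y$ by $qy$. For any finite list of variables $\ba$, put
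$$
A_i(\ba)=\prod_{l\ne i}\frac{ta_i-a_l}{a_i-a_l}.
$$
Let $\mu=(\mu_1,\ldots,\mu_n)$ be a partition. The Macdonald polynomial $P_\mu=P_\mu(a_1,\ldots,a_n;q,t)$ contains $a_1^{\mu_1}\cdots a_n^{\mu_n}$ with coefficient $1$, and by \cite{Mac} Chapter VI, (3.4) and (4.15), it satisfies
\begin{equation}\label{eigen}
\sum_{i=1}^nA_i(\ba)\,T_{a_i}P_\mu=\Big(\sum_{i=1}^nq^{\mu_i}t^{n-i}\Big)P_\mu .
\end{equation}

A Gelfand--Tsetlin pattern with top row $\mu$ is an integer array $(\mu_{r,i})_{1\le i\le r\le n}$ with $\mu_{n,i}=\mu_i$ and $\mu_{r+1,i}\ge\mu_{r,i}\ge\mu_{r+1,i+1}$. Let $s_r$ be the sum of row $r$, with $s_0=0$. The tableau formula expresses $P_\mu$ as a sum over these patterns:
\begin{equation}\label{tableau}
P_\mu=\sum\psi\prod_{r=1}^na_r^{s_r-s_{r-1}},\qquad
\psi=\prod_{1\le i\le j\le r<n}\frac{\{t^{j-i}\}_{\mu_{r+1,i}-\mu_{r,j}}\,\{t^{j-i}\}_{\mu_{r,i}-\mu_{r+1,j+1}}}{\{t^{j-i}\}_{\mu_{r,i}-\mu_{r,j}}\,\{t^{j-i}\}_{\mu_{r+1,i}-\mu_{r+1,j+1}}}.
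\end{equation}
This is \cite{Mac} Chapter VI, $(7.13')$, with the weights in the form given in Section 6, Example 2 of that chapter. They are written there in terms of $f(x)=\varphi(tx)/\varphi(qx)$, and we have substituted $f(q^dx)=f(x)/\{x\}_d$.

\subsection{Vertex function of $X^!$ as a Macdonald polynomial}

\begin{Proposition}\label{rect}
For every integer $N\ge0$,
$$
\kappa\big(\V^!_{p^!}\big)\Big|_{z=q^{-N}}=(a_1\cdots a_m)^{-N}\,P_{(N^m,0^k)}(a_1,\ldots,a_n;q,t).
$$
\end{Proposition}

\begin{proof}
Take $\mu=(N^m,0^k)$ in (\ref{tableau}) and write $\mu_{r,i}=N-d_{r,i}$ for all $1\le i\le r\le n$. The interlacing conditions become (\ref{cone}). The top row forces $d_{r,i}=0$ for $i\le r-k$ and $d_{r,i}=N$ for $i>m$. We call the entries in these positions \emph{low} and \emph{high}, respectively. The remaining entries are those with $i\in I_r$, and we call them \emph{free}. For example, when $k=2$ and $n=5$ the array is
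$$
\begin{array}{ccccccccc}
0&&0&&0&&N&&N\\
&0&&0&&d_{4,3}&&N&\\
&&0&&d_{3,2}&&d_{3,3}&&\\
&&&d_{2,1}&&d_{2,2}&&&\\
&&&&d_{1,1}&&&&
\end{array}
$$
The patterns therefore correspond to those $\bd\in\mathcal{C}$ whose largest entry $d_{m,m}$ is at most $N$. All other terms of $\kappa(\V^!_{p^!})$ vanish at $z=q^{-N}$, because they contain $\{z/t\}_{d_{m,m}}=(z)_{d_{m,m}}/(\hbar z)_{d_{m,m}}$.

Since $s_r=N\min(r,m)-|\bd_r|$, the monomial of a pattern is $(a_1\cdots a_m)^N\prod_r\xi_r^{|\bd_r|}$. Its weight is
\begin{equation}\label{psi}
\psi=\prod_{1\le i\le j\le r<n}\frac{\{t^{j-i}\}_{d_{r,j}-d_{r+1,i}}\,\{t^{j-i}\}_{d_{r+1,j+1}-d_{r,i}}}{\{t^{j-i}\}_{d_{r,j}-d_{r,i}}\,\{t^{j-i}\}_{d_{r+1,j+1}-d_{r+1,i}}}.
\end{equation}
Each subscript is a difference of two entries. If the first is low then so is the second, and if the second is high then so is the first. Hence the factors which involve a free entry fall into three groups.

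\emph{Free minus low.} A free entry $d=d_{r,j}$ contributes
$$
\frac{\prod_{i=1}^{r-k+1}\{t^{j-i}\}_d\ \prod_{i=1}^{r-k-1}\{t^{j-1-i}\}_d}{\prod_{i=1}^{r-k}\{t^{j-i}\}_d\ \prod_{i=1}^{r-k}\{t^{j-1-i}\}_d}.
$$
For $r<k$ the products are empty, and for $r>k$ they cancel. For $r=k$ we get $\{t^{j-1}\}_d$. This gives the product over $I_k$ in (\ref{Vdual}).

\emph{High minus free.} A free entry $d=d_{r,i}$ contributes
$$
\frac{\prod_{j=m+1}^{r-1}\{t^{j-i}\}_{N-d}\ \prod_{j=m}^{r}\{t^{j-i}\}_{N-d}}{\prod_{j=m+1}^{r}\{t^{j-i}\}_{N-d}\ \prod_{j=m}^{r-1}\{t^{j-i}\}_{N-d}}.
$$
This is again $1$ unless $r=m$. For $r=m$, by (\ref{rules}), it equals
$$
\{t^{m-i}\}_{N-d}=\{t^{m-i}\}_N\cdot\hbar^d\,\{q^{-N}t^{i-m-1}\}_d .
$$
Up to a factor independent of $\bd$, this gives $\hbar^{|\bd_m|}$ times the product over $I_m$ in (\ref{Vdual}) at $ut^k=q^{-N}$.

\emph{Free minus free.} The upper right and lower left factors of (\ref{psi}) are factors of (\ref{B}) as they stand: those with $j>i$ in the numerator of (\ref{B}), and those with $j\ge i$ in its denominator. Apply the rule $\{t^c\}_{d}=\hbar^{-d}\{t^{-c-1}\}_{-d}$ from (\ref{rules}) to the upper left and lower right factors. They become the remaining factors of (\ref{B}). So this group contributes $\hbar^eB(\bd)$, where
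$$
e=\sum_r\ \sum_{\substack{i\in I_{r+1},\ j\in I_r\\ i\le j}}(d_{r+1,i}-d_{r,j})-\sum_r\ \sum_{\substack{i,j\in I_r\\ i<j}}(d_{r,i}-d_{r,j}).
$$
The coefficient of $d_{r,i}$ in $e$ is
$$
\Big(\#\{j\in I_{r-1}:j\ge i\}-\#\{j\in I_r:j>i\}\Big)-\Big(\#\{j\in I_{r+1}:j\le i\}-\#\{j\in I_r:j<i\}\Big).
$$
The first bracket is $1$ if $r>m$ and $0$ otherwise. The second is $1$ if $r<k$ and $0$ otherwise. Therefore $e+|\bd_m|=\sum_r\epsilon_r|\bd_r|$, which is exactly the power of $\hbar$ in $\kappa\big(\prod_rz_r^{|\bd_r|}\big)$.

The two sides of the proposition thus agree term by term, up to a factor independent of $\bd$. Both have constant term $1$ in $\bxi$, so this factor is $1$.
\end{proof}

\subsection{The difference operator}
Each $A_i(\ba)$ is a rational function of $\bxi$, regular at $\bxi=0$ with value $t^{n-i}$. So the following operator acts on $R$.

\begin{Definition}
Let
$$
L=\sum_{i=1}^m\big(A_i(\ba)T_{a_i}-t^{n-i}\big)+z\sum_{i=m+1}^n\big(A_i(\ba)T_{a_i}-t^{n-i}\big).
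$$
\end{Definition}

\begin{Theorem}\label{equation}
The operator $L$ annihilates both $\kappa(\V^!_{p^!})$ and $\Pi\,\V_p$, where
$$
\Pi=\prod_{i=1}^m\prod_{j\in J}\frac{\varphi(qa_j/a_i)}{\varphi(\hbar a_j/a_i)}.
$$
\end{Theorem}

We prove this in the next subsection. The following lemma explains why one equation is enough.

\begin{Lemma}\label{unique}
If $F\in R$ satisfies $LF=0$ and $F|_{\bxi=0}=0$, then $F=0$.
\end{Lemma}

\begin{proof}
Otherwise, let $c(z)a_1^{\beta_1}\cdots a_n^{\beta_n}$ be a nonzero term of $F$ of least total degree in $\bxi$. By assumption, some $\beta_i$ is nonzero. The coefficient of the same monomial in $LF$ is
$$
c(z)\Big(\sum_{i\le m}t^{n-i}(q^{\beta_i}-1)+z\sum_{i>m}t^{n-i}(q^{\beta_i}-1)\Big).
$$
Since $q$ and $t$ are algebraically independent, this is nonzero, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{equation}}

\begin{proof}[Proof for $X^!$]
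Take $\mu=(N^m,0^k)$ in (\ref{eigen}) and divide by $q^N(a_1\cdots a_m)^N$. By Proposition \ref{rect}, the result says that $L\,\kappa(\V^!_{p^!})$ vanishes at $z=q^{-N}$. The coefficient of each monomial in $\bxi$ in $L\,\kappa(\V^!_{p^!})$ is thus a rational function of $z$ with infinitely many zeros, so it is zero.
\end{proof}

For $X$, we embed $\Q(q,\hbar)$ in $\mathbb{C}$ with $|q|<1$, so that the infinite products converge. Introduce variables $\bx=(x_j)_{j\in J}$ and the meromorphic function
$$
K(\bx,\ba)=\frac{\prod_{i=1}^n\prod_{j\in J}g(x_j/a_i)}{\prod_{i,j\in J}g(x_j/x_i)},\qquad g(x)=\frac{\varphi(qx)}{\varphi(\hbar x)}.
$$

\begin{Lemma}\label{kernel}
We have $\sum_{j\in J}A_j(\bx)=1+t+\ldots+t^{k-1}$, and
\begin{equation}\label{kerneleq}
\sum_{i=1}^nA_i(\ba)\,T_{a_i}K=(t^k+\ldots+t^{n-1})\,K+\sum_{j\in J}T_{x_j}^{-1}\big(A_j(\bx)K\big).
\end{equation}
\end{Lemma}

\begin{proof}
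From $g(x/q)/g(x)=(1-x)/(1-x/t)$ we find
$$
\frac{T_{a_i}K}{K}=\prod_{j\in J}\frac{a_i-x_j}{a_i-x_j/t},\qquad
\frac{T_{x_j}^{-1}K}{K}=\prod_{i=1}^n\frac{x_j-a_i}{x_j/t-a_i}\prod_{l\ne j}\frac{x_j-tx_l}{x_j-x_l}\prod_{l\ne j}\frac{x_j-qx_l}{tx_j-qx_l},
$$
where $l$ runs over $J$. The last product is the reciprocal of $T_{x_j}^{-1}A_j(\bx)$. Now consider the rational form
$$
\prod_{i=1}^n\frac{tw-a_i}{w-a_i}\ \prod_{j\in J}\frac{w-x_j}{w-x_j/t}\ \frac{dw}{w}.
$$
Its residues at $w=a_i$, $w=x_j/t$, $w=0$ and $w=\infty$ are, respectively,
$$
(t-1)\frac{A_i(\ba)\,T_{a_i}K}{K},\qquad(1-t)\frac{T_{x_j}^{-1}\big(A_j(\bx)K\big)}{K},\qquad t^k,\qquad-t^n .
$$
The sum of all residues is zero, which is (\ref{kerneleq}). The first assertion follows in the same way from the form $\prod_{j\in J}\frac{tw-x_j}{w-x_j}\,\frac{dw}{w}$.
\end{proof}

\begin{proof}[Proof for $X$]
For $\bd\in\Z^J$, let $K_{\bd}(\ba)$ be the result of substituting $x_j=q^{d_j}a_j$ in $K$. No denominator in $K$ or in (\ref{kerneleq}) vanishes identically under this substitution. If some $d_j<0$, then $K_{\bd}=0$, because $g(q^{d_j})=0$. Moreover $K_{0}=\Pi$, and $g(q^dx)=g(x)(\hbar x)_d/(qx)_d$. Comparing with (\ref{VX}) gives
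$$
\Pi\,\V_p=\sum_{\bd\in\Z^J}K_{\bd}\,z^{|\bd|},
$$
with finitely many nonzero terms for each power of $z$.

Substitute $x_j=q^{d_j}a_j$ in (\ref{kerneleq}), multiply by $z^{|\bd|}$, and sum over $\bd\in\Z^J$. Let $\mathbf{e}_j$ denote the standard basis of $\Z^J$. On the left, $T_{a_i}K$ becomes $T_{a_i}K_{\bd}$ if $i\le m$, and $T_{a_i}K_{\bd-\mathbf{e}_i}$ if $i\in J$. So the left side sums to
$$
\Big(\sum_{i\le m}A_i(\ba)T_{a_i}+z\sum_{i>m}A_i(\ba)T_{a_i}\Big)\big(\Pi\,\V_p\big).
$$
On the right, $T_{x_j}^{-1}$ replaces $\bd$ by $\bd-\mathbf{e}_j$, so after shifting the summation index it becomes a factor $z$. By the first assertion of Lemma \ref{kernel}, the right side then sums to
$$
\big(t^k+\ldots+t^{n-1}+z(1+\ldots+t^{k-1})\big)\,\Pi\,\V_p .
$$
The equality of these two expressions is $L(\Pi\,\V_p)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{final}

\begin{proof}
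We evaluate (\ref{VX}) at $\bxi=0$ using (\ref{limits}). The factors indexed by $(i,j)$ give $1$ if $i<j$, give $(\hbar)_{d_j}/(q)_{d_j}$ if $i=j$, and give $t^{-d_j}t^{d_j-d_i}=t^{-d_i}$ if $i>j$. Hence, by (\ref{binomial}),
$$
\V_p\big|_{\bxi=0}=\prod_{i=1}^k\sum_{d\ge0}\frac{(\hbar)_d}{(q)_d}\,(t^{1-i}z)^d=\prod_{i=1}^k\frac{\varphi(\hbar(\hbar/q)^{i-1}z)}{\varphi((\hbar/q)^{i-1}z)}.
$$
So $\Pi\,\widetilde{\V}_p$ equals $1$ at $\bxi=0$, as does $\kappa(\V^!_{p^!})$. Since $L$ commutes with multiplication by power series in $z$, Theorem \ref{equation} shows that $L$ annihilates both. Lemma \ref{unique}, applied to their difference, gives
\begin{equation}\label{identity}
\kappa\big(\V^!_{p^!}\big)=\Pi\,\widetilde{\V}_p .
\end{equation}
At $z=0$ this reads $\kappa(\V_\lambda)=\Pi$. Dividing (\ref{identity}) by this equality, we obtain $\kappa(\widetilde{\V}^!_{p^!})=\widetilde{\V}_p$ in $R$.

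Finally, the coefficient of each power of $z$ in $\widetilde{\V}_p$ is a finite $\Q(q,\hbar)$-linear combination of coefficients of (\ref{VX}). It is therefore a rational function of $\bxi$ regular at $\bxi=0$, and we have just shown that its Taylor series is the corresponding coefficient of $\kappa(\widetilde{\V}^!_{p^!})$. This proves both assertions.
\end{proof}

\end{document}
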